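\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Vanishing Peierls-Nabarro barrier and minimal edge speed in a nonlinear Floquet topological insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narrow solitary waves in a nonlinear lattice are usually brought to rest by the Peierls-Nabarro barrier. Simulations have indicated that the edge waves of a helically driven honeycomb lattice avoid this when the Chern number is nonzero. Here the question is treated rigorously, in the limit of rapid rotation, for waves of any width. An effective edge equation is derived with an error bound. Its barrier vanishes for every profile if and only if the coupling anisotropy satisfies $\rho\ge1/\sqrt2$, whereas the topological transition is at $\rho=1/2$. For $\rho>1/\sqrt2$, every edge wave below a fixed power is proved to keep a positive mean speed forever. Both conditions are needed. For $\rho<1/\sqrt2$ there are stable standing solitons at every power, and for $\rho\ge1/\sqrt2$ there are stable standing and backward-moving solitons at high power. In the original lattice, with helix pitch $2\pi\epsilon$, corresponding bounds hold over distances $z\ll\epsilon^{-7/6}$.
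\end{abstract}
\maketitle

\section{Introduction}

A Chern insulator carries linear waves along its boundary in one direction. In optics it can be realized by a honeycomb array of helical waveguides \cite{Rechtsman13}. At high intensity the Kerr effect produces edge solitons, and one may ask whether they inherit this one-way motion. The main obstacle is the Peierls-Nabarro (PN) barrier, the dependence of the energy of a localized wave on its position relative to the lattice.

Ablowitz, Cole, Hu, and Rosenthal \cite{ACHR} examined this question numerically. Narrow topological edge modes shed radiation but kept moving up to $z=1000$, while nontopological ones stopped. They concluded that modes with nonzero Chern number never stop. Their accompanying asymptotic theory assumes rapid rotation, weak nonlinearity, and a wide envelope.

We keep the first two assumptions and remove the third. The main result, Theorem~\ref{main}, proves that edge waves do not stop. It applies to all initial profiles below a fixed power, gives a lower bound on the speed, and holds for all distances in the effective equation. We also find that a nonzero Chern number is not sufficient. The barrier disappears because the edge band occupies at most half of the Brillouin zone, and this happens in only part of the topological phase.

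\subsection{Background}

The PN barrier of the discrete nonlinear Schr\"odinger (NLS) equation was studied in \cite{Kivshar93}, and rigorously in \cite{Jenkinson16}. It can be removed by specially designed nonlinear terms \cite{Dmitriev06}.

For the helical lattice, the edge dispersion relation and the NLS equation for wide envelopes were derived in \cite{ACM14,AC17}. Moving and stationary solitons in a related lattice were computed in \cite{Leykam16}, and radiating soliton-like edge states were observed in \cite{Mukherjee21}. Ezawa \cite{Ezawa22} found numerically that a chiral wave packet in a static Chern insulator becomes self-trapped when the nonlinearity exceeds several times the hopping. Most recently, Johnson and Cole \cite{JC26} simulated Haldane lattices. With a strong Kerr term they found heavy radiation and stationary surface states, and they reduced the radiation by changing to a nonlinearity of Ablowitz-Ladik type.

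These studies of edge waves are numerical, experimental, or formal. We know of no earlier proof that narrow Kerr edge waves keep moving. The standing waves found below also differ from the self-trapped states of \cite{Ezawa22,JC26}, since their nonlinear frequency shift is much smaller than the hopping.

On the mathematical side, our effective equation is a projected cubic equation, like the cubic Szeg\H{o} equation \cite{GG10}. The main estimate is a nonlinear relative of the minimal velocity bounds of scattering theory \cite{HSS99}. It plays the role that monotonicity of mass plays for the Korteweg-de Vries and Benjamin-Ono equations \cite{MM01,KM09}.

\subsection{Discrete model}

We use the model of \cite{ACHR} on a half-plane with a zig-zag edge. As in that paper, the Kerr coefficient is equal to the inverse rotation frequency $\epsilon$:
\begin{align}
&i\frac{da_{mn}}{dz}+[\mathcal L b]_{mn}+\epsilon|a_{mn}|^2a_{mn}=0,\qquad
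i\frac{db_{mn}}{dz}+[\mathcal L^\dagger a]_{mn}+\epsilon|b_{mn}|^2b_{mn}=0,\label{model}\\
&[\mathcal Lb]_{mn}=e^{i\theta_0}b_{mn}+\rho\left(e^{i\theta_1}b_{m-1,n-1}+e^{i\theta_2}b_{m+1,n-1}\right).\nonumber
\end{align}
Here $\theta_j=\kappa\sin(z/\epsilon+2\pi j/3)$, the parameter $\kappa$ is proportional to the helix radius, and $\rho>0$ measures the anisotropy. Circular waveguides have $\rho=1$. The sites have $m+n$ even, with $n\ge0$ for $b$ and $n\ge1$ for $a$.

Position along the edge is measured in unit cells by $y=-m/2\in\mathbb Z+n/2$. With this sign the waves of \cite{ACHR} travel toward positive $y$, which we call forward. For $u=(a,b)$ the system reads
\begin{equation}
iu_z=H(z/\epsilon)u-\epsilon|u|^2u .
\end{equation}
It conserves the $\ell^2$ norm $\|u\|$, so solutions of finite power exist for all $z$. The slow distance is $\tau=\epsilon z$.

\subsection{Paper outline}

Section~\ref{band} describes the linear edge band, and Sec.~\ref{eff} gives the effective equation. In Sec.~\ref{PN} the barrier is computed and the main theorem is stated. Section~\ref{long} constructs stable solitons, which show why its hypotheses are needed. Conclusions follow in Sec.~\ref{concl}. The two longer proofs are in the appendices.

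\section{Floquet edge band}
\label{band}

In each column $n$, expand in the waves $e^{i(p-\pi)y}$ with $|p|<\pi$. In terms of the wave number of \cite{ACHR}, $p=\pi-\sqrt3k_y$. The Jacobi-Anger formula gives $H(\zeta)=\sum_lH^{(l)}e^{il\zeta}$, where
\begin{equation}
H^{(l)}=-\begin{pmatrix}0&J_lD_l\\ J_{-l}D_{-l}^\dagger&0\end{pmatrix},\qquad D_l=D+g_lZ .
\end{equation}
Here $J_l=J_l(\kappa)$ are Bessel functions, $(Db)_n=b_n-rb_{n-1}$ and $(Zb)_n=b_{n-1}$ for $n\ge1$, and
\[
r=-2\rho\sin\frac p2,\qquad g_l=4\rho\sin\frac{\pi l}3\cos\Big(\frac p2+\frac{\pi l}3\Big).
\]
The first two terms of the averaged operator (Appendix~\ref{appA}) are $H_0+\epsilon H_1$, with
\begin{equation}
H_0=H^{(0)},\qquad H_1=-\sum_{l\ne0}l^{-1}H^{(-l)}H^{(l)} .
\end{equation}

Assume $J_0\neq0$. Since $D^\dagger$ is injective, the zero modes of $H_0$ have $a=0$ and $Db=0$. They are
\begin{equation}
e_p(y,n)=\sqrt{1-r^2}\,r^ne^{i(p-\pi)y},\qquad p\in I=\{|r|<1\}=(-p_0,p_0),
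\end{equation}
where $p_0=\pi$ for $\rho\le1/2$ and $\cos p_0=1-1/(2\rho^2)$ for $\rho>1/2$. The edge space $\mathcal E=\ker H_0$ consists of the superpositions
\begin{equation}
\psi(y,n)=\frac1{\sqrt{2\pi}}\int_I\hat\psi(p)e_p(y,n)\,dp,\qquad\|\psi\|^2=\int_I|\hat\psi|^2dp. \label{edge}
\end{equation}
This formula defines $\psi$ for all real $y$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\psi(y,n)|^2\le G_n\|\psi\|^2,\qquad G_n=\frac1{2\pi}\int_I(1-r^2)r^{2n}dp, \label{point}
\end{equation}
where $G_n\le1$ and $G_n\to0$ as $n\to\infty$.

Let $\Pi$ be the orthogonal projection onto $\mathcal E$, and let $\Pi^\perp=1-\Pi$. The operator $H_1$ is block diagonal, and its $b$ block is $-\sum_{l\neq0}l^{-1}J_l^2D_l^\dagger D_l$. From $\Pi D^\dagger=0$ and $Z^\dagger Z=1$ we get
\[
\Pi D_l^\dagger D_l=g_l^2\Pi+g_l\Pi Z^\dagger D .
\]
Also $g_l^2-g_{-l}^2=-12\rho^2\sin(2\pi l/3)\sin p$, and $-J_0Db$ is the $a$ component of $H_0u$. Hence there is a bounded operator $\mathcal A$ with range in $\mathcal E$ such that
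\begin{equation}
\Pi H_1=h\Pi+\mathcal AH_0, \label{factor}
\end{equation}
where $h$ multiplies $\hat\psi$ by
\begin{equation}
\alpha(p)=\beta\sin p,\qquad\beta=12\rho^2\sum_{l\ge1}\frac{J_l^2}l\sin\frac{2\pi l}3 .
\end{equation}
We assume $\beta>0$. The case $\beta<0$ follows by reflecting $y$.

Thus $\epsilon\alpha$ is the leading-order edge dispersion relation; compare \cite{ACM14}. For $\rho>1/2$ it crosses the gap from one Dirac point to the other, which is the topological case. As a check, the values $\kappa=1.36$, $\rho=0.7$, $\epsilon=0.245$ give $\beta\approx1.355$. The slope with respect to $k_y$ at $p=0$ is then $-\sqrt3\epsilon\beta\approx-0.575$, and the value computed in \cite{ACHR} is $-0.583$.

\section{Effective equation for narrow modes}
\label{eff}

For modes of arbitrary width the envelope equation is replaced by
\begin{equation}
i\psi_\tau=h\psi-\Pi(|\psi|^2\psi),\qquad\psi(\tau)\in\mathcal E. \label{red}
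\end{equation}
This is an ordinary differential equation in $\mathcal E$. It conserves the power and the Hamiltonian,
\[
P=\|\psi\|^2,\qquad\mathcal H=\int_I\alpha|\hat\psi|^2dp-\frac12\sum_{\rm sites}|\psi|^4,
\]
so its solutions are global. We also need the forced version
\begin{equation}
i\psi_\tau=h\psi-\Pi(|\psi|^2\psi)+R,\qquad R(\tau)\in\mathcal E, \label{forced}
\end{equation}
for which $\|\psi\|$ changes by at most $\int\|R\|d\tau$.

\begin{theorem}\label{reduction}
Let $u$ solve (\ref{model}) with any $u(0)\in\ell^2$. For small $\epsilon$ there is a solution $\psi_\epsilon$ of (\ref{forced}) such that, for all $\tau\ge0$,
\begin{equation}
\|\psi_\epsilon(\tau)-\Pi u(\tau/\epsilon)\|\le C\epsilon,\qquad
\int_\tau^{\tau+1}\Big(\|R(s)\|+\|\Pi^\perp u(s/\epsilon)\|_\infty\Big)ds\le C\epsilon^{1/6}.
\end{equation}
The constant $C$ depends only on $\rho$, $\kappa$, and a bound for $\|u(0)\|$.
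\end{theorem}

The proof is in Appendix~\ref{appA}. By Gronwall's inequality, $\Pi u(\tau/\epsilon)$ is within $C\epsilon^{1/6}e^{C\tau}$ of the solution of (\ref{red}) that starts at $\Pi u(0)$. The input may be a single lattice site: its bulk part disperses, and its edge part follows (\ref{red}). Because the bound on $R$ does not grow with $\tau$, we will be able to go well beyond the range $\tau\sim\log(1/\epsilon)$ of the Gronwall estimate.

\section{The Peierls-Nabarro effect}
\label{PN}

\subsection{Size of the barrier}

An edge wave is translated by a real distance $s$ through $\hat\psi_s=e^{-ips}\hat\psi$. Its PN barrier is
\[
\Delta(\psi)=\max_s\mathcal H(\psi_s)-\min_s\mathcal H(\psi_s).
\]

\begin{theorem}\label{barrier}
The barrier is zero for every $\psi\in\mathcal E$ if and only if $\rho\ge1/\sqrt2$. For $1/\sqrt3\le\rho<1/\sqrt2$,
\begin{equation}
\Delta(\psi)\le\frac{(4p_0-2\pi)^3}{16\pi}P^2. \label{small}
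\end{equation}
\end{theorem}

{\it Proof.} Insert (\ref{edge}) in the quartic term and write $r_i=r(p_i)$. The sum over $y\in\mathbb Z+n/2$ forces $p_1+p_2-p_3-p_4=2\pi j$, with $j=0,\pm1$, and contributes the sign $(-1)^{jn}$. The sum over $n$ is geometric. Therefore $\sum|\psi_s|^4=N_0+2\,{\rm Re}(N_1e^{-2\pi is})$, where $N_0$ is independent of $s$ and
\[
N_1=\frac1{2\pi}\int_{p_1+p_2-p_3-p_4=2\pi}
\frac{\prod_i\sqrt{1-r_i^2}}{1+r_1r_2r_3r_4}\,
\hat\psi(p_1)\hat\psi(p_2)\hat\psi^*(p_3)\hat\psi^*(p_4)\,dp_1dp_2dp_3 .
\]
So $\Delta=2|N_1|$. The domain of integration is empty exactly when $4p_0\le2\pi$, that is, when $\rho\ge1/\sqrt2$. Otherwise $N_1>0$ for any positive $\hat\psi$.

For (\ref{small}), put $\delta=4p_0-2\pi$. Let $d_i=p_0-p_i$ for $i=1,2$ and $d_i=p_0+p_i$ for $i=3,4$, so that $d_i>0$ and $\sum d_i=\delta$. In the stated range $\delta\le p_0$, hence $r_1r_2r_3r_4\ge0$. Moreover $1-r_i^2=2\rho^2(\cos p_i-\cos p_0)\le d_i$, so the fraction is at most $(\delta/4)^2$. Each $p_i$ lies in an interval of length $\delta$. Young's inequality, with two $L^1$ norms and two $L^2$ norms, bounds the remaining integral by $\delta P^2$. $\square$

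At $\rho=0.7$, the value used in \cite{ACHR}, this gives $\Delta\le1.1\times10^{-5}P^2$ for every profile.

The mechanism is the absence of aliasing for band-limited functions. If $\rho\ge1/\sqrt2$ and $p\in I$, the function $e_p^*|\psi|^2\psi$ of real $y$ is integrable, and its Fourier transform is supported inside $(-2\pi,2\pi)$. Poisson summation then gives
\begin{equation}
\sum_{y\in\mathbb Z+n/2}e_p^*|\psi|^2\psi=\int_{\mathbb R}e_p^*|\psi|^2\psi\,dy. \label{poisson}
\end{equation}
Hence (\ref{red}) is exactly an equation in a continuous variable $y$. It commutes with all real translations and conserves the momentum $\int_I p|\hat\psi|^2dp$.

\subsection{Topological mode propagation}

A zero barrier allows a wave to move but does not force it to. For that we use the lower bound on the group velocity,
\begin{equation}
v_0=\inf_I\alpha'=\beta\Big(1-\frac1{2\rho^2}\Big),
\end{equation}
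which is positive precisely when $\rho>1/\sqrt2$. For circular waveguides $v_0=\beta/2$.

\begin{theorem}\label{main}
Let $\rho>1/\sqrt2$ and $0<c<v_0$. There are constants $P_*>0$ and $C_0$, depending only on $\rho$, $\beta$, and $c$, with the following properties.

(i) Every solution of (\ref{red}) with power $P\le P_*$ satisfies
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{y\le c\tau,\ n\ge0}|\psi(y,n,\tau)|=0,\qquad
\limsup_{\tau\to\infty}\|\one_{y\le c\tau}\psi(\tau)\|\le C_0P^{3/2}.
\end{equation}

(ii) Fix $u(0)\in\ell^2$ with $P=\|\Pi u(0)\|^2\le P_*$. For small $\epsilon$ and all $\tau\ge1$, the solution of (\ref{model}) satisfies
\begin{align}
\|\one_{y\le c\tau}\Pi u(\tau/\epsilon)\|&\le C_0P^{3/2}+d(\tau)+C\epsilon^{1/6}\tau,\\
\big|\,\|\Pi u(\tau/\epsilon)\|-P^{1/2}\big|&\le C\epsilon^{1/6}\tau .
\end{align}
Here $C$ and the function $d$ are independent of $\epsilon$, and $d(\tau)\to0$ as $\tau\to\infty$.
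\end{theorem}

By (i), every finite part of the lattice empties, and any peak that does not decay has mean speed at least $c$. This excludes stopped states of every kind, whether steady, breathing, or chaotic. All but a fraction $O(P^2)$ of the power stays ahead of the line $y=c\tau$. Part (ii) gives the same conclusion about the edge power in the driven lattice for $\epsilon^{-1}\ll z\ll\epsilon^{-7/6}$.

The threshold $P_*$ does not depend on the width or shape of the input. Nor are these solutions asymptotically linear, since solitons of arbitrarily small power exist (Sec.~\ref{long}).

The proof is in Appendix~\ref{appB}. The difficulty is that the edge band merges with the bulk at $\pm p_0$. As a result the kernel of $\Pi$ decays only like the inverse square of distance, and the direct estimate for the motion of the center of power loses a logarithm. We instead cut the nonlinear source along a line in the $(y,\tau)$ plane. The two pieces exchange power only between points that no forward-moving wave can connect. Averaging over the slope of the cut then gives a closed inequality with no loss.

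\section{Long distance states}
\label{long}

We now construct solitons with a prescribed speed $c$. Put
\begin{equation}
F(\psi)=\int_I\omega_c|\hat\psi|^2dp-\frac12\sum_{\rm sites}|\psi|^4,\qquad
\omega_c(p)=\alpha(p)-cp-\inf_I(\alpha-cp).
\end{equation}
Let $\mathcal G$ be the set of minimizers of $F$ at power $P$. Set $P_1=0$ if $\omega_c$ vanishes at a point of the open interval $I$. Otherwise set
\begin{equation}
P_1=2G_0^{-2}\sup_I|\alpha-cp| .
\end{equation}
Let $y_{\rm pk}(\tau)$ be the $y$ coordinate of any site where $|\psi(\tau)|$ is largest.

\begin{theorem}\label{solitons}
Suppose that $c=0$, or that $\rho\ge1/\sqrt2$ and $c$ is any real number. Let $P>P_1$. Then $\mathcal G$ is not empty, and each $\phi\in\mathcal G$ gives a solution $\hat\psi=e^{-i(\lambda+cp)\tau}\hat\phi$ of (\ref{red}) with real $\lambda$.

For each $\delta>0$ there are $\eta_0>0$ and $L$ with the following property. If $\psi$ solves (\ref{forced}) and ${\rm dist}(\psi(0),\mathcal G)+\int_0^T\|R\|d\tau\le\eta_0$, where $T\le\infty$, then for $0\le\tau<T$,
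\begin{equation}
{\rm dist}(\psi(\tau),\mathcal G)\le\delta,\qquad|y_{\rm pk}(\tau)-y_{\rm pk}(0)-c\tau|\le L+\delta\tau. \label{track}
\end{equation}
\end{theorem}

{\it Proof.} We use the method of Cazenave and Lions \cite{CL82}. Let $F_*$ be the infimum of $F$ at power $P$. We first show that $F_*<0$.

If $\omega_c$ has an interior zero, take for $\hat\psi$ a bump of width $w$ centered there. The quadratic term is $O(w^2)$. The quartic term is at least a constant times $w$, because $|\psi(y,0)|^2$ is of order $w$ on an interval of length of order $1/w$. So $F<0$ for small $w$. In the other case take $\hat\psi\propto\sqrt{1-r^2}$, which gives $|\psi(0,0)|^2=G_0P$. Since $\alpha-cp$ is odd,
\[
F\le P\sup_I|\alpha-cp|-\tfrac12G_0^2P^2<0 .
\]

Along a minimizing sequence $\psi_j$ we have $\max|\psi_j|^2\ge2|F_*|/P-o(1)$. By (\ref{point}) the maxima occur at bounded $n$. After integer translations, a subsequence therefore converges weakly to some $\phi$ of power $sP$, with $0<s\le1$.

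Because $\omega_c\ge0$, rescaling shows that $F\ge t^2F_*$ at power $tP$ for $0\le t\le1$. The quadratic terms split under weak convergence. So does the quartic term, by the Brezis-Lieb identity $\|\psi_j\|_4^4=\|\phi\|_4^4+\|\psi_j-\phi\|_4^4+o(1)$ for bounded, pointwise convergent sequences \cite{BL83}. Thus
\[
F_*\ge[s^2+(1-s)^2]F_*,
\]
which forces $s=1$. So every minimizing sequence has, up to translations, a subsequence converging in norm to a point of $\mathcal G$. The Euler-Lagrange equation gives the stated solution, by translation invariance when $c\ne0$.

Both $P$ and $F$ are conserved by (\ref{red}), and they change by $O(\eta_0)$ under (\ref{forced}). The compactness just proved therefore shows that $\sup_\tau{\rm dist}(\psi(\tau),\mathcal G)\to0$ as $\eta_0\to0$.

To follow the peak, let $\mu=(2|F_*|/P)^{1/2}$. Every $\phi\in\mathcal G$ has $\max|\phi|\ge\mu$. By compactness there is an $L$ such that each $\phi$ has a center $y_\phi$ with $|\phi|\le\mu/3$ for $|y-y_\phi|>L/2$. Any function within $\mu/4$ of $\phi$ has its peak within $L/2$ of $y_\phi$.

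Let $\eta_0$ be small. By Gronwall's inequality, on any interval of length at most $L/\delta$ the solution stays within $\mu/4$ of one of the exact solitons. On such an interval $y_{\rm pk}-c\tau$ changes by at most $L$. Summing over consecutive intervals gives (\ref{track}). $\square$

There are three consequences.

{\it Forward solitons at every power.} Let $\rho\ge1/\sqrt2$ and $v_0<c\le\beta\sin p_0/p_0$. Then $\alpha-cp$ is decreasing at $-p_0$, and its value at $p_0$ is no smaller than its value at $-p_0$. The minimum is therefore interior, and $P_1=0$. So at every power there is an open set of inputs that keep a forward mean speed forever.

{\it Standing solitons in the topological phase.} If $\rho<1/\sqrt2$, then $\alpha$ has its minimum at $-\pi/2\in I$. Stable standing solitons exist at every power, and Theorem~\ref{main}(i) fails for every choice of $P_*$. This includes the nontopological case, and also the topological range $1/2<\rho<1/\sqrt2$.

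{\it Reversal at high power.} If $\rho\ge1/\sqrt2$, there are stable solitons with $c=0$, and with any $c<0$, once $P>P_1$. For $\rho=1$ and $c=0$ we have $G_0=\sqrt3/\pi-1/3$, and $P>37\beta$ suffices. Thus the Kerr effect can halt an edge wave, or drive it against the direction of every linear edge mode, even though the PN barrier is zero.

These states persist in the driven lattice. If $u(0)\in\mathcal G$, Theorem~\ref{reduction} shows that $\psi_\epsilon$ satisfies (\ref{track}) for $\tau\ll\epsilon^{-1/6}$. In that range $\|u-\psi_\epsilon\|$ is small, by conservation of power.

\section{Conclusions}
\label{concl}

In the limit of rapid rotation, the observation of \cite{ACHR} that narrow edge waves keep moving has been proved for all low-power inputs when $\rho>1/\sqrt2$. The same calculation shows that the PN barrier vanishes identically there, with an ordinary on-site Kerr term. The stronger statement that a nonzero Chern number alone prevents stopping is false in this limit. It fails at every power for $1/2<\rho<1/\sqrt2$, and at high power for all larger $\rho$.

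The results for unlimited distance concern the effective equation. For the lattice they are established for small $\epsilon$ and $z\ll\epsilon^{-7/6}$, and we expect radiation into the bulk to matter eventually. The constant $P_*$ has not been computed, and Theorem~\ref{main} leaves open the single value $\rho=1/\sqrt2$. It also does not cover the particular parameters $\rho=0.7$, $\epsilon=0.245$ of \cite{ACHR}. That value of $\rho$ lies just below the limiting threshold, where the barrier is nonzero but very small by (\ref{small}).

\appendix

\section{Derivation of the effective equation}
\label{appA}

This appendix proves Theorem~\ref{reduction}. All $O(\cdot)$ terms are in $\ell^2$ or operator norm and are uniform in $z$. The symbol $\lesssim$ denotes inequality up to a constant.

\subsection{Averaging}

Let $M_1(\zeta)=-\sum_{l\ne0}l^{-1}H^{(l)}e^{il\zeta}$, so that $iM_1'=H-H_0$. The mean of $HM_1$ is $H_1$, and the mean of $M_1$ is zero. Hence $iM_2'=HM_1-M_1H_0-H_1$ has a periodic solution. The operator $M=1+\epsilon M_1+\epsilon^2M_2$ is invertible for small $\epsilon$ and satisfies
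\[
HM-i\epsilon^{-1}M'=M(H_0+\epsilon H_1)+O(\epsilon^2).
\]
Put $u=M(z/\epsilon)v$. Since $\|u\|$ is conserved, $v=u+O(\epsilon)$ and
\begin{equation}
iv_\tau=(\epsilon^{-1}H_0+H_1)v-|v|^2v+O(\epsilon). \label{avg}
\end{equation}

\subsection{Dispersion of the bulk part}

We claim that
\begin{equation}
\|e^{-itH_0}\Pi^\perp\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-1/3}. \label{disp}
\end{equation}
At fixed $p$, the operator $H_0$ is a Su-Schrieffer-Heeger chain on a half-line. Dispersive bounds for such chains are given in \cite{SKW25,KSW26}. We need the dependence on $r$, so we give a direct argument.

Let $|r|\ne0,1$. The sine transform diagonalizes $DD^\dagger$, with eigenfunctions $\sin nk$, $0<k<\pi$, and eigenvalues $\Lambda(k)^2$. Here $1-re^{ik}=\Lambda e^{i\chi}$ with $\Lambda>0$. The isometry $D^\dagger(DD^\dagger)^{-1/2}$ has range $(\ker D)^\perp$ and maps $\sin nk$ to $\sin(nk+\chi)$. So at fixed $p$, each matrix element of $e^{-itH_0}\Pi^\perp$ is a combination, with bounded coefficients, of a bounded number of integrals
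\begin{equation}
\int_0^\pi e^{i(\pm tJ_0\Lambda+Nk)}e^{ij\chi}dk,\qquad N\in\mathbb Z,\quad|j|\le2. \label{osc}
\end{equation}
The total variation of $\chi$ is at most $4\pi$, because a ray meets a circle at most twice.

Differentiating $\Lambda^2=1+r^2-2r\cos k$ gives
\[
\Lambda\Lambda'=r\sin k,\qquad\Lambda'^2+\Lambda\Lambda''=r\cos k,\qquad4\Lambda''=(1-r^2)^2\Lambda^{-3}-\Lambda .
\]
Since $|\Lambda'|\le1$, the first two identities imply $|r|\lesssim|\Lambda'|+|\Lambda''|$. The third implies that $\Lambda''$ is monotone and that $|\Lambda'''|\ge|\Lambda'|/4$. Thus $(0,\pi)$ splits into at most three intervals, on each of which $|\Lambda''|\gtrsim|r|$ or $|\Lambda'''|\gtrsim|r|$.

Van der Corput's lemma \cite{Stein93} states that if a real phase obeys $|\Phi^{(j)}|\ge\lambda$ on an interval, with $j\ge2$, then $|\int e^{i\Phi}g|\lesssim\lambda^{-1/j}(\sup|g|+\int|g'|)$. Together with the trivial bound, it shows that (\ref{osc}) is $O(|rt|^{-1/3})$. The function $|r(p)|^{-1/3}$ is integrable, so (\ref{disp}) follows.

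Let $Kf=e^{-i\tau H_0/\epsilon}\Pi^\perp f$, regarded as a map from $\ell^2$ to $L^2([0,1];\ell^\infty)$. By (\ref{disp}), the kernel of $KK^\dagger$ has norm $\lesssim\epsilon^{1/3}|\tau-\tau'|^{-1/3}$. Young's inequality gives $\|K\|\lesssim\epsilon^{1/6}$.

By (\ref{avg}), $w=\Pi^\perp v$ satisfies $iw_\tau=\epsilon^{-1}H_0w+\Pi^\perp O(1)$. Duhamel's formula, started at any $\tau$, now yields
\begin{equation}
\int_\tau^{\tau+1}\|w(s)\|_\infty ds\lesssim\epsilon^{1/6}. \label{bulk}
\end{equation}

\subsection{The edge part}

Define $\psi_\epsilon=\Pi v-\epsilon\mathcal Av$. In its equation the two terms $\mathcal AH_0v$ cancel, by (\ref{factor}) and (\ref{avg}). This leaves
\[
i\partial_\tau\psi_\epsilon=h\psi_\epsilon-\Pi(|v|^2v)+O(\epsilon).
\]
At each site, $|v|^2v-|\Pi v|^2\Pi v$ is bounded by a constant times $(|v|^2+|\Pi v|^2)|w|$. Hence $\psi_\epsilon$ solves (\ref{forced}) with $\|R\|\lesssim\|w\|_\infty+\epsilon$. Together with (\ref{bulk}), this proves Theorem~\ref{reduction}. $\square$

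\section{Minimal speed estimate}
\label{appB}

This appendix proves Theorem~\ref{main}. Implicit constants depend only on $\rho$, $\beta$, and $c$. By (\ref{poisson}) we may treat $y$ as a real variable, with $\Pi$ the orthogonal projection of $L^2(\mathbb R\times\mathbb N_0)$ onto the functions (\ref{edge}). On these functions the lattice norm and the continuous norm agree.

Let $\psi$ solve (\ref{forced}) on $[0,T]$, and put
\[
\eta=\int_0^T\|R\|d\tau,\qquad A=\|\psi(0)\|+\eta .
\]
Set $S=|\psi|^2\psi$ on $[0,T]$. Outside this interval set $S=R=0$ and continue $\psi$ by the linear flow. Then $|\psi|\le\|\psi\|\le A$ for all $\tau$.

Let $c_1=(c+v_0)/2$ and $\xi=c_1\tau-y$. Write $X=(\xi,\tau)$ and $\br X=1+|X|$. Let $\mathcal Q$ be the quadrant $\xi,\tau\ge0$, and let $\mathcal C=\mathcal Q\cup(-\mathcal Q)$. Linear waves move toward decreasing $\xi$, so their directions lie outside $\mathcal C$. Define
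\begin{equation}
q(X)=\sum_n|S(X,n)|,\qquad\Sigma=\sup_{X_0\in\mathbb R^2}\int_{\mathcal C}\frac{q(X_0+X)}{\br X}\,dX .
\end{equation}
At each $\tau$ we have $\int q\,d\xi\le A^3$. Hence $\Sigma$ is finite, depends continuously on $T$, and vanishes at $T=0$. The main task is to bound it independently of $T$.

\subsection{Two linear estimates}

The kernel of $e^{-i\tau h}\Pi$ between columns $n$ and $n'$ is
\[
G(X,N)=\frac1{2\pi}\int_I(1-r^2)r^Ne^{i\Phi}dp,\qquad\Phi=(p-\pi)y-\alpha(p)\tau,\quad N=n+n'.
\]
It satisfies
\begin{equation}
|G(X,N)|\lesssim(\br X+N)^{-2}\qquad\text{for }X\in\mathcal C. \label{kernel}
\end{equation}
To see this, note that $p\mapsto r$ is a diffeomorphism from $[-p_0,p_0]$ to $[-1,1]$. The amplitude $\Gamma=(1-r^2)r^N$ vanishes at the endpoints. Uniformly in $N$ it obeys
\[
\int|\Gamma|\lesssim(1+N)^{-2},\qquad\sup|\Gamma'|+\int|\Gamma''|\lesssim1 .
\]
The second bound follows from $\Gamma_{rr}=N(N-1)r^{N-2}(1-r^2)-(4N+2)r^N$ and $|\Gamma_r(\pm1)|=2$. The first bound gives the decay in $N$. On $\mathcal C$,
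\[
|\Phi'|=|\xi+(\alpha'-c_1)\tau|\ge\nu|X|,\qquad\nu=\min(1,v_0-c_1),
\]
and the higher derivatives of $\Phi$ are $O(|X|)$. Two integrations by parts, of which the first has no boundary term, give the decay in $X$.

Next let $\Psi=e^{-i\tau h}f$ with $f\in\mathcal E$, and let $X_\theta=(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$. At $X=sX_\theta$ the phase is $s$ times a monotone function of $p$ whose slope has modulus at least $\nu$. Take this function as the integration variable, apply Plancherel's theorem, and use $\sum_n(1-r^2)r^{2n}=1$. This is the standard local smoothing argument \cite{KPV91}, and it gives
\begin{equation}
\int_{\mathbb R}\sum_n|\Psi(sX_\theta,n)|^2ds\le\nu^{-1}\|f\|^2. \label{trace}
\end{equation}

\subsection{Cutting the source}

Let $W=\{\tau>0,\ \xi>\xi_0+\sigma\tau\}$ with $\sigma\ge0$, and let $f\in\mathcal E$. For $\tau\ge0$ define $\varphi$ by
\[
i\varphi_\tau=h\varphi-\Pi(\one_WS)+R,\qquad\varphi(0)=\psi(0)-f .
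\]
Duhamel's formula gives
\begin{equation}
(\psi-\varphi)(X,n)=(e^{-i\tau h}f)(y,n)+i\sum_{n'}\int_{X'\notin W,\ 0<\tau'<\tau}G(X-X',n+n')S(X',n')\,dX'. \label{split}
\end{equation}
If $X$ is in the closure of $W$, every $X'$ in this integral has $\xi-\xi'\ge\sigma(\tau-\tau')\ge0$. Thus $X-X'\in\mathcal Q$, and (\ref{kernel}) applies.

The inner product $(\psi,\one_WS)$ is real, so
\[
\frac d{d\tau}\|\varphi\|^2=-2\,{\rm Re}\,(\psi-\varphi,\,i\one_WS)-2\,{\rm Re}\,(\varphi,iR).
\]
Insert (\ref{split}), integrate, and absorb the term $2\eta\sup\|\varphi\|$. The result is
\begin{equation}
\sup_{\tau\ge0}\|\varphi\|^2\lesssim\|\psi(0)-f\|^2+\eta^2+B(W)+\int_Wq\,\sup_n|e^{-i\tau h}f|\,dX, \label{cut}
\end{equation}
where
\[
B(W)=\int_{X\in W}\int_{X'\notin W,\ 0<\tau'<\tau}\frac{q(X)q(X')}{\br{X-X'}^2}\,dX'dX .
\]

\subsection{Uniform bound on $\Sigma$}

We show that there is an $A_*\in(0,1]$, independent of $T$, such that
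\begin{equation}
\Sigma\lesssim A^3\qquad\text{whenever }A\le A_*. \label{mor}
\end{equation}
Translations of $X$ preserve the form of the equation and the bounds $\|\psi\|\le A$ and $\int\|R\|\le A$. So does the map $X\mapsto-X$ combined with complex conjugation. Estimate (\ref{cut}) does not depend on where the interval supporting $S$ and $R$ lies. It is therefore enough to estimate $\int_{\mathcal Q}q/\br X\,dX$.

For $0<\theta<\pi/2$, take $W_\theta=\{\tau>0,\ \xi>\tau\cot\theta\}$ and $f=0$. A pair $(X,X')$ contributes to $B(W_\theta)$ only if $X\in\mathcal Q$, $X-X'\in\mathcal Q$, and $\arg X<\theta\le\arg X'$. The set of such $\theta$ has measure at most
\[
\frac\pi2\min\Big(1,\frac{|X-X'|}{|X|}\Big)\le\frac\pi2\frac{\br{X-X'}}{\br X}.
\]
Consequently
\begin{equation}
\int_0^{\pi/2}B(W_\theta)\,d\theta\le\frac\pi2\int_{\mathcal Q}\frac{q(X)}{\br X}\int_{X-\mathcal Q}\frac{q(X')}{\br{X-X'}}\,dX'dX\le\frac\pi2\Sigma^2. \label{Bavg}
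\end{equation}

Along the cut we compare $\psi$ with
\[
\Psi_\theta(\tau)=e^{-i\tau h}\Big[\psi(0)+i\int_0^\infty e^{i\tau'h}\Pi(\one_{W_\theta}S)\,d\tau'\Big]-i\int_0^\tau e^{-i(\tau-\tau')h}R\,d\tau'.
\]
The bracket has norm at most $\sup\|\varphi\|+\eta$. Apply (\ref{cut}) and (\ref{trace}), using Minkowski's inequality for the term containing $R$. This gives
\begin{equation}
\int_0^\infty\sum_n|\Psi_\theta(sX_\theta,n)|^2ds\lesssim A^2+B(W_\theta). \label{ray}
\end{equation}

At a point $X=sX_\theta$, the difference $\psi-\Psi_\theta$ is produced by earlier sources outside $W_\theta$ and by later sources inside $W_\theta$. The former lie in $X-\mathcal Q$ and the latter in $X+\mathcal Q$. By (\ref{kernel}),
\[
|\psi-\Psi_\theta|(X,n)\lesssim t(X,n):=\int_{\mathcal C}\frac{q(X+Y)}{(\br Y+n)^2}\,dY .
\]
Minkowski's inequality in $n$, followed by H\"older's inequality, gives
\[
\sum_nt^3\lesssim\Big(\int_{\mathcal C}\frac{q(X+Y)}{\br Y^{5/3}}\,dY\Big)^3\le\Sigma^2\int_{\mathcal C}\frac{q(X+Y)}{\br Y^3}\,dY .
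\]
Divide by $\br X$ and integrate over $X\in\mathcal Q$, using $Y$ as the base point in the definition of $\Sigma$. Since $\br Y^{-3}$ is integrable in the plane,
\begin{equation}
\int_{\mathcal Q}\frac{\sum_nt^3}{\br X}\,dX\lesssim\Sigma^3. \label{tail}
\end{equation}

At each point of the ray, either $|\psi|\le2|\Psi_\theta|$ or $|\psi|\le2|\psi-\Psi_\theta|$. Hence
\[
q\lesssim A\sum_n|\Psi_\theta|^2+\sum_nt^3 .
\]
In polar coordinates $dX/\br X\le ds\,d\theta$. Combining (\ref{Bavg})--(\ref{tail}) and taking the supremum over base points, we obtain
\begin{equation}
\Sigma\le C_1\big(A^3+A\Sigma^2+\Sigma^3\big).
\end{equation}
For small $A>0$ the value $\Sigma=2C_1A^3$ violates this inequality. The inequality holds with the same $A$ on every shorter interval $[0,T']$, and $\Sigma$ grows continuously from zero with $T'$. So $\Sigma\le2C_1A^3$, which is (\ref{mor}).

\subsection{The field behind the moving line}

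Let $A\le A_*$, $T\ge1$, and $\gamma=(c_1-c)/3$. At $\tau=T$ the region $y\le cT$ is the region $\xi\ge3\gamma T$.

Choose $f$ with $\hat f$ smooth and compactly supported in $I$. Integration by parts gives $|e^{-i\tau h}f|\le C_f(\br X+n)^{-2}$ on $\mathcal Q$. Here and below $C_f$ denotes a constant that depends on $f$.

Use the cuts $W=\{\tau>0,\ \xi>\xi_0\}$ with $\gamma T\le\xi_0\le2\gamma T$. The last term of (\ref{cut}) is then at most $C_f/T$. A pair $(X,X')$ contributes to $B(W)$ for a fraction of these $\xi_0$ that is at most
\[
\min\Big(1,\frac{\xi-\xi'}{\gamma T}\Big)\lesssim\frac{\br{X-X'}}{\br X}.
\]
Indeed, a contributing pair has $\tau\le T$, $\xi>\gamma T$, and $\xi'\le2\gamma T$. If $\xi\le4\gamma T$, then $\br X\lesssim T$. If $\xi>4\gamma T$, then $\xi-\xi'\ge\xi/2\gtrsim\br X$. Averaging over $\xi_0$, we find a cut for which
\[
B(W)\lesssim\Sigma\,\Omega(T),\qquad\Omega(T)=\int_{\mathcal Q\cap\{\xi>\gamma T\}}\frac{q(X)}{\br X}\,dX\le\Sigma .
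\]
For this cut, (\ref{cut}) and (\ref{mor}) give
\begin{equation}
\|\varphi(T)\|\lesssim\|\psi(0)-f\|+\eta+\sqrt{A^3\Omega(T)}+C_fT^{-1/2}. \label{phiT}
\end{equation}

At $\tau=T$ and $\xi\ge3\gamma T$, all sources in (\ref{split}) have $\xi-\xi'\ge\xi/3$. Their total strength is $\int q\,dX'\le A^3T$. Hence
\begin{equation}
|\psi-\varphi|\lesssim(C_f+A^3T)(1+\xi+n)^{-2}. \label{rest}
\end{equation}
The sum of $(1+\xi+n)^{-4}$ over the lattice sites of this region is $O(T^{-2})$. Combining (\ref{phiT}) and (\ref{rest}), and using (\ref{point}) for $\varphi$, we find
\begin{align}
\sup_{y\le cT,\ n}|\psi(T)|&\lesssim\|\psi(0)-f\|+\eta+\sqrt{\Omega(T)}+C_fT^{-1/2},\label{fin1}\\
\|\one_{y\le cT}\psi(T)\|&\lesssim\|\psi(0)-f\|+\eta+A^3+C_fT^{-1/2}.\label{fin2}
\end{align}

Set $P_*=A_*^2/4$. In part (i), $\eta=0$ and $A=\sqrt P$. The bound (\ref{mor}) is uniform in $T$, so $\int_{\mathcal Q}\br X^{-1}\sum_n|\psi|^3dX$ converges for the global solution. Therefore $\Omega(T)\to0$. Let $T\to\infty$ in (\ref{fin1}) and (\ref{fin2}), and then let $f\to\psi(0)$. This proves (i).

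For part (ii), take $\psi=\psi_\epsilon$ from Theorem~\ref{reduction}. Then $\eta\le C\epsilon^{1/6}T$, which gives the estimate for $\|\Pi u\|$, and $A\le\sqrt P+C\epsilon^{1/6}T$. If $C\epsilon^{1/6}T\le A_*/2$, then (\ref{fin2}) gives the remaining estimate, with $d(T)$ a constant multiple of
\[
\inf_f\big(\|\Pi u(0)-f\|+C_fT^{-1/2}\big).
\]
This tends to zero as $T\to\infty$. If $C\epsilon^{1/6}T>A_*/2$, the estimate follows from $\|\Pi u\|\le\|u(0)\|$ after $C$ is enlarged. $\square$

\end{document}
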